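\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CAT}{\mathrm{CAT}(0)}
\newcommand{\bd}{\partial_\infty}
\DeclareMathOperator{\pr}{pr}

\begin{document}
\title[Convexity at infinity in CAT(0) groups]{Convexity at infinity in CAT(0) groups and a counterexample to the convex core problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67, 53C23}
\keywords{CAT(0) groups, quasiconvex subgroups, convex hull, convexity at infinity}

\begin{abstract}
The convex core problem asks whether a quasiconvex subgroup of a $\CAT$ group acts cocompactly on a convex subset. We show that the answer is no. Our first example is an explicit free subgroup of rank two in a right-angled Artin group, which acts in the standard way on a four-dimensional cube complex. The limit set of this subgroup is not the ideal boundary of any convex set. The proof resembles, in reverse, the iterative construction of convex sets due to Anderson and refined by Casteras, Holopainen, and Ripoll: small enlargements are forced on a convex set, and their sum is infinite. We then construct a $\CAT$ group with a subgroup that is quasiconvex for every geometric action and convex for none. As an application, we show that adjoining to a $\CAT$ group a generator that centralizes a quasiconvex subgroup can produce a group that is not $\CAT$.
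\end{abstract}

\maketitle

\section{Introduction}
This paper is concerned with convex hulls of orbits in $\CAT$ spaces and with their behaviour at infinity. All $\CAT$ spaces below are proper. An isometric action is \emph{geometric} if it is proper and cocompact, and a \emph{$\CAT$ group} is a group that acts geometrically on a $\CAT$ space; our general reference is \cite{BH}. We write $\bd C$ for the ideal boundary of a closed convex set $C$. The \emph{limit set} $\Lambda(H)$ of a group $H$ of isometries is the set of points at infinity at which an orbit accumulates.

Let $G$ act geometrically on a $\CAT$ space $X$. There are two natural ways to say that a subgroup $H\le G$ is convex. The first does not depend on the point $o\in X$, and the second is due to Swenson \cite{Sw}.

\begin{definition}[Quasiconvex subgroup]
The subgroup $H$ is \emph{quasiconvex} in $X$ if there is a constant $\kappa$ such that every geodesic segment with endpoints in $Ho$ lies in the $\kappa$-neighborhood of $Ho$.
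\end{definition}

\begin{definition}[Convex subgroup]
The subgroup $H$ is \emph{convex} in $X$ if it acts cocompactly on a nonempty closed convex $H$-invariant set $C\subset X$. Such a set is called a \emph{convex core}.
\end{definition}

Convex subgroups are quasiconvex, and a convex core satisfies $\bd C=\Lambda(H)$. The \emph{convex core problem} asks whether, conversely, every quasiconvex subgroup is convex. Equivalently, it asks whether the convex hull of a quasiconvex orbit stays within a bounded distance of the orbit. Quasiconvexity is the property that can usually be checked, while convexity is needed for gluing constructions. A positive answer would also show that quasiconvex subgroups of $\CAT$ groups are $\CAT$ groups. We refer to Sahattchieve \cite{Sah1,Sah2} for a discussion of both questions.

Let us review the earlier results. In a Cartan-Hadamard manifold of pinched negative curvature, Anderson \cite{And} constructed convex sets with prescribed behaviour at infinity. Bowditch \cite{Bow} used this construction to prove that the convex hull of a quasiconvex set lies within a bounded distance of the set. Casteras, Holopainen, and Ripoll \cite{CHR} carried Anderson's method over to a wide range of curvature bounds. They deduced that, under these bounds, every closed subset of the sphere at infinity is the ideal boundary of a convex set \cite[Lemma 4.1]{CHR}. For cube complexes, Haglund \cite{Hag} and Sageev and Wise \cite{SW} found cocompact cores for subgroups that are quasiconvex in the combinatorial metric or full relatively quasiconvex; see Genevois \cite{Gen} for Morse subgroups. In general $\CAT$ groups, centralizers are convex by Ruane \cite{Ru}, and intersections of convex subgroups are convex by Swenson \cite{Sw}. Hruska and Ruane \cite{HR} proved that the vertex groups of a splitting over convex subgroups are convex. The result closest to ours is that of Sahattchieve \cite{Sah1}: for the standard action of $F_m\times\Z^n$ on the product of a tree and $\R^n$, every quasiconvex subgroup is convex.

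Large convex hulls are known to occur in spaces with unbounded local geometry. Ancona \cite{Anc} and Borb\'ely \cite{Bor} found them in manifolds whose curvature is not bounded from below. Very recently Goodwin \cite{Goo} found three points with noncompact closed convex hull in a Hadamard space, which is necessarily not locally compact; see also Lytchak \cite{Lyt}. None of these spaces admits a geometric group action.

We solve the convex core problem in the negative. We begin with an explicit example, in which both the group and the action are standard.

\begin{theorem}\label{thmA}
Let $V=(\langle x,u\rangle\times\langle y,v\rangle)*\langle t\rangle\cong(F_2\times F_2)*\Z$. Let the right-angled Artin group $V\times V$ act on the universal cover $X$ of its Salvetti complex, a four-dimensional $\CAT$ cube complex. Then the elements
\[
(x^2y^2,\ x^2y^2)\quad\text{and}\quad (xv\,t\,y^{-2}u^{-1}x^{-1},\ xv\,t\,v^{-1}y^{-1}x^{-2})
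\]
freely generate a subgroup $H$ that is quasiconvex but not convex in $X$. Moreover, $\Lambda(H)$ is not the ideal boundary of any closed convex subset of $X$.
\end{theorem}

Both notions depend on the action, so one could still hope to make a quasiconvex subgroup convex by changing the space. Our main result rules this out.

\begin{theorem}\label{thmB}
There exist a $\CAT$ group $G$ and a free subgroup $H\le G$ of rank two with the following properties. For every geometric action of $G$ on a $\CAT$ space $Z$,
\begin{enumerate}
\item $H$ is quasiconvex in $Z$;
\item $\Lambda(H)$ is not the ideal boundary of any closed convex subset of $Z$. In particular, $H$ is not convex in $Z$.
\end{enumerate}
\end{theorem}

The rank is the smallest possible, since an infinite cyclic subgroup acts cocompactly on an axis.

The proof resembles Anderson's iteration in the form given in \cite[Section 3.2]{CHR}. There a convex set is built by infinitely many small enlargements. The size $\varepsilon_R$ of the step at radius $R$ is proportional to a lower bound for the Hessian of the distance function, which in a flat equals $1/R$. The radii tend to infinity while the lateral errors have a finite sum. Our iteration instead obstructs convex sets. At distance $R$ from the orbit, the second order term of a distance function forces every convex set that contains $\Lambda(H)$ at infinity to grow by an amount comparable to $1/R$. The lateral error of each step can be removed at no cost, so the iteration never stops. In this respect the example resembles those of \cite{Anc,Bor}, but here the space is built from Euclidean cubes.

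To pass from Theorem~\ref{thmA} to Theorem~\ref{thmB}, we embed $V\times V$ in a group whose relations force every geometric action to contain a self-similar copy of $V$. The device of conjugating a diagonal element to a proper power is modelled on Wise's non-Hopfian $\CAT$ group \cite{Wise}.

We now give an application. If $H$ is convex for some geometric action of $G$, then the group obtained by adjoining a generator that commutes with $H$ is again $\CAT$ by \cite[II.11.21]{BH}. This gluing theorem does not extend to quasiconvex subgroups.

\begin{theorem}\label{thmC}
For the groups $H\le G$ constructed in the proof of Theorem~\ref{thmB}, the finitely presented group
\[
\widehat G=\langle G,f\mid fh=hf\ \text{for all } h\in H\rangle
\]
is not a $\CAT$ group.
\end{theorem}

The paper is organized as follows. In Section~\ref{sec:constr} we construct $H$, prove that it is quasiconvex, and estimate the distance to its orbit. Section~\ref{sec:core} contains the proofs of Theorems~\ref{thmA} and~\ref{thmB}. Theorem~\ref{thmC} is proved in Section~\ref{sec:ext}.

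\begin{remark}
Our subgroup is free, so it is a $\CAT$ group in its own right. We do not decide whether every quasiconvex subgroup of a $\CAT$ group acts geometrically on some $\CAT$ space. Theorem~\ref{thmB} shows that such a space cannot in general be found as a convex subset of a space on which the ambient group acts geometrically. We also do not know whether there is an example in the universal cover of a closed nonpositively curved Riemannian manifold.
\end{remark}

\section{Construction of the subgroup}\label{sec:constr}
Let $F=\langle x,u\rangle$ and $F'=\langle y,v\rangle$ be free groups of rank two, and let $T$ and $T'$ be their Cayley trees with edges of length $1$. Thus $V=(F\times F')*\langle t\rangle$. For $\lambda>0$, let $\Sigma_\lambda$ be the universal cover of the wedge of $(T\times T')/(F\times F')$ with a circle of length $\lambda$. It is a $\CAT$ space on which $V$ acts geometrically. We identify its vertices with the elements of $V$ and denote the identity by $e$. Put
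\[
X=\Sigma_\lambda\times\Sigma_\lambda,\qquad o=(e,e).
\]
Theorem~\ref{thmA} concerns the case $\lambda=1$. We keep $\lambda$ arbitrary because this is needed for Theorem~\ref{thmB}.

The space $\Sigma_\lambda$ is the union of the translates of the \emph{block} $P=T\times T'$ and of the axis of $t$. These pieces meet only at vertices, in the pattern of a tree. Consequently, if
\begin{equation}\label{nf}
g=g_0t^{j_1}g_1\cdots t^{j_r}g_r,\qquad g_i\in F\times F',\quad j_i\ne0,\quad g_i\neq e\ \text{ for }0<i<r,
\end{equation}
then the geodesic from any point of $P$ to $g$ passes through $g_0$, $g_0t^{j_1}$, $g_0t^{j_1}g_1,\dots$ in this order. Recall also that the geodesics of a product are the paths whose components are geodesics of constant speed.

Let $a=xy$. We define two sequences of vertices of $P$, indexed by $n\in\Z$:
\[
q_n=a^nxv=(x^{n+1},\,y^nv),\qquad
p_n=\begin{cases}q_n,& n\text{ even},\\ a^nuy=(x^nu,\,y^{n+1}),& n\text{ odd}.\end{cases}
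\]
The two sequences are isometric.

\begin{lemma}\label{lem:iso}
If $k=n-m\ge1$, then $d(p_m,p_n)=d(q_m,q_n)=\sqrt{k^2+(k+2)^2}$.
\end{lemma}

\begin{proof}
In $T$, the vertex $x^{m+1}$ is at distance $k$ from both $x^{n+1}$ and $x^nu$. The vertex $x^mu$ is at distance $k+2$ from both of them. The same holds in $T'$, with $y,v$ in place of $x,u$. Each of $p_m$ and $q_m$ has one coordinate of the first type and one of the second.
\end{proof}

Put $n^*=n+(-1)^n$, so that $n^{**}=n$. Define points $w_n\in X$ and elements $c,h_n\in V\times V$ by
\[
w_n=(p_n,q_n),\qquad c=(a^2,a^2),\qquad
h_n=\bigl(p_nt^{(-1)^n}p_{n^*}^{-1},\ q_nt^{(-1)^n}q_{n^*}^{-1}\bigr).
\]
Then $cw_n=w_{n+2}$, $ch_nc^{-1}=h_{n+2}$, and $h_{n^*}=h_n^{-1}$. The elements $c$ and $h_0$ are those of Theorem~\ref{thmA}. We set
\[
H=\langle c,h_0\rangle,\qquad A=Hw_0\cup Hw_1 .
\]
Thus $H$ contains every $h_n$, and $A$ contains every $w_n$.

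\begin{proposition}\label{prop:qc}
The group $H$ is freely generated by $c$ and $h_0$, and it is quasiconvex in $X$. Furthermore,
\begin{equation}\label{equal}
d(z_1,z_1')=d(z_2,z_2')\qquad\text{for all }(z_1,z_2),\ (z_1',z_2')\in A.
\end{equation}
\end{proposition}

\begin{proof}
By moving the letters $c^{\pm1}$ to the right, a reduced word in $c$ and $h_0$ can be rewritten as
\begin{equation}\label{word}
h_{n_1}\cdots h_{n_r}c^k,\qquad n_{i+1}\ne n_i^*,
\end{equation}
where $(r,k)\ne(0,0)$ unless the word is empty. Let $z,z'\in A$. After applying an element of $H$, we may assume that $z=w_m$ and $z'=h_{n_1}\cdots h_{n_r}w_n$ with $n_{i+1}\neq n_i^*$. Then
\begin{equation}\label{comp}
p_m^{-1}z_1'=(p_m^{-1}p_{n_1})\,t^{\pm1}\,(p_{n_1^*}^{-1}p_{n_2})\,t^{\pm1}\cdots t^{\pm1}\,(p_{n_r^*}^{-1}p_n),
\end{equation}
and $q_m^{-1}z_2'$ is given by the same formula with $q$ in place of $p$. By Lemma~\ref{lem:iso}, both expressions have the form \eqref{nf}, and corresponding factors have equal lengths. This proves \eqref{equal}. It also shows that the element \eqref{word} moves $w_0$ when $(r,k)\neq(0,0)$, so $H$ is free on $c$ and $h_0$.

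Since corresponding factors have equal lengths, the two components of $[z,z']$ reach corresponding break points of \eqref{comp} at the same time. Hence $[z,z']$ is a concatenation of $H$-translates of segments of the forms
\[
[w_i,w_j]\qquad\text{and}\qquad[w_i,\,h_iw_{i^*}].
\]
The point $w_i$ is at distance $2$ from $(a^i,a^i)$. The latter lies on the axis of $c$ through $o$, and every point of this axis is within distance $2$ of $\langle c\rangle o$. By convexity of the metric, $[w_i,w_j]$ lies in the $4$-neighborhood of $Ho$. A segment of the second form has length $\sqrt2\lambda$ and endpoints in $A$. So $[z,z']$ lies in the $(4+\lambda)$-neighborhood of $Ho$. Finally $d(o,w_0)=2$, and therefore every segment with endpoints in $Ho$ lies in the $(6+\lambda)$-neighborhood of $Ho$.
\end{proof}

The rest of the argument takes place in one flat. Let $E\subset P$ be the product of the axes of $x$ and $y$. We give the point $(x^{s+\ell},y^{s-\ell})$ of $E$ the coordinates $(s,\ell)\in\R^2$. The distance in $E$ is then $\sqrt2$ times the Euclidean distance $|\cdot|$ in these coordinates. For $n\in\Z$ put
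\[
S_n=\{(s,\ell)\in E\colon s\ge n+1+|\ell|\},\qquad \bar p_n=(n,(-1)^n),\qquad \bar q_n=(n,1).
\]

\begin{lemma}\label{lem:flat}
For $\zeta\in S_n$ we have
\[
d(\zeta,p_n)=\sqrt2\,|\zeta-\bar p_n|,\qquad d(\zeta,q_n)=\sqrt2\,|\zeta-\bar q_n|.
\]
In particular, a point of $S_n$ on the straight segment from $\zeta$ to $\bar p_n$ lies on the geodesic $[\zeta,p_n]$, and likewise for $\bar q_n$ and $q_n$.
\end{lemma}

\begin{proof}
In $S_n$ both $s+\ell$ and $s-\ell$ are at least $n+1$. Hence
\[
d(\zeta,q_n)^2=(s+\ell-n-1)^2+(s-\ell-n+1)^2=2(s-n)^2+2(\ell-1)^2 .
\]
For odd $n$, the computation for $p_n$ is the same with $\ell$ replaced by $-\ell$. The last claim follows because equality holds in the triangle inequality.
\end{proof}

Thus, seen from $S_n$, the points $q_n$ always lie on the same side of the axis of $a$, while the points $p_n$ alternate between the two sides. By Lemma~\ref{lem:iso}, distances within $A$ do not detect this difference. We shall see that convex sets do.

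Let $\E=E\times E\subset X$. For $z=(z_1,z_2)\in\E$ we write $z_i=(s_i,\ell_i)$, and we call
\[
\tau(z)=s_1-s_2
\]
the \emph{lag} of $z$.

\begin{lemma}\label{lem:lag}
For all $z\in\E$ we have $d(z,Ho)\ge|\tau(z)|-2$.
\end{lemma}

\begin{proof}
The function $\delta_n(z)=d(z_1,p_n)-d(z_2,q_n)$ is $\sqrt2$-Lipschitz on $X$, and it vanishes on $A$ by \eqref{equal}. For $z\in\E$, Lemma~\ref{lem:flat} shows that $\delta_n(z)\to\sqrt2\,\tau(z)$ as $n\to-\infty$. Hence $d(z,A)\ge|\tau(z)|$. Every point of $Ho$ is within distance $2$ of $A$.
\end{proof}

\section{Convex core problem}\label{sec:core}
In this section we prove Theorems~\ref{thmA} and~\ref{thmB}. We use repeatedly that a closed convex set $C$ contains the ray from any of its points to any point of $\bd C$.

\subsection{Proof of Theorem~\ref{thmA}}
Throughout this subsection, $C\subset X$ is a closed convex set with $\Lambda(H)\subset\bd C$.

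\begin{lemma}\label{lem:start}
The set $C\cap\E$ is nonempty. It is invariant under the translations of $\E$ that add the same real number to $s_1$ and $s_2$.
\end{lemma}

\begin{proof}
Both endpoints $c^{\pm\infty}$ of the axis of $c$ belong to $\Lambda(H)$. Consider the ray from a point of $C$ to $c^{+\infty}$. Each of its two components is a ray in $\Sigma_\lambda$ towards $a^{+\infty}$, so it eventually lies in $P$. There its coordinates are rays in $T$ and $T'$ towards $x^{+\infty}$ and $y^{+\infty}$, so it eventually lies in $E$. Thus $C\cap\E\ne\emptyset$. The rays from a point of $\E$ to $c^{\pm\infty}$ together form its orbit under the translations in the statement.
\end{proof}

It follows that $C\cap\E$ is determined by the nonempty closed convex set
\[
B=\{(\tau(z),\ell_1,\ell_2)\colon z\in C\cap\E\}\subset\R^3 .
\]
The next lemma describes the basic step.

\begin{lemma}\label{lem:move}
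Let $z=(z_1,z_2)\in C\cap\E$, $n\in\Z$, and $r>0$. Let $\tilde z_1$ and $\tilde z_2$ be obtained by moving $z_1$ straight towards $\bar p_n$ and $z_2$ straight towards $\bar q_n$, both by the Euclidean distance $r$. If $z_1,z_2,\tilde z_1,\tilde z_2\in S_n$, then $(\tilde z_1,\tilde z_2)\in C$.
\end{lemma}

\begin{proof}
Consider the geodesic from $z$ to $h_n^jw_n$ for $j\ge1$. By \eqref{nf} and \eqref{comp}, its components begin with $[z_1,p_n]$ and $[z_2,q_n]$. Their lengths are $d(z_1,p_n)+L_j$ and $d(z_2,q_n)+L_j$, with the same number $L_j\to\infty$. The ratio of their speeds therefore tends to $1$. A subsequence of these geodesics converges to a ray from $z$ to a point of $\Lambda(H)$, and this ray lies in $C$. Its components begin by running along $[z_1,p_n]$ and $[z_2,q_n]$ with equal speeds. By Lemma~\ref{lem:flat}, it passes through $(\tilde z_1,\tilde z_2)$.
\end{proof}

We first take very long steps. They reset the lateral coordinates $\ell_i$ and leave the lag unchanged.

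\begin{lemma}\label{lem:reset}
If $(\tau,\ell_1,\ell_2)\in B$, then $(\tau,-1,1)\in B$.
\end{lemma}

\begin{proof}
Fix $z\in C\cap\E$ with these coordinates. Let $D$ be a large odd integer, and take $n=-D$ and $r=D-\sqrt D$ in Lemma~\ref{lem:move}. The distances $|z_1-\bar p_n|$ and $|z_2-\bar q_n|$ are $D+O(1)$. Hence $\tilde\ell_1\to-1$ and $\tilde\ell_2\to1$ as $D\to\infty$. Both points move at an angle $O(1/D)$ to the negative $s$-direction, so
\[
\tilde s_i=s_i-r+O(1/D).
\]
In particular $\tilde s_i-n\to\infty$, and the hypothesis of Lemma~\ref{lem:move} holds for large $D$. Moreover $\tilde s_1-\tilde s_2\to\tau$. The claim follows because $B$ is closed.
\end{proof}

A step whose length is comparable to the lag increases the lag.

\begin{lemma}\label{lem:gain}
If $(\tau,-1,1)\in B$, then $(\tau+\varepsilon_\tau,-1,1)\in B$, where
\[
\varepsilon_\tau=\frac1{4(|\tau|+2)}.
\]
\end{lemma}

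\begin{proof}
Put $R=|\tau|+2$. By Lemma~\ref{lem:start}, there is a point $z\in C\cap\E$ with $z_1=(s_1,-1)$, $z_2=(s_2,1)$, $s_1-s_2=\tau$, and $\min(s_1,s_2)=R+2$. Note that $s_1\le2R$. We apply Lemma~\ref{lem:move} with $n=0$ and $r=R$, so that both points move towards $(0,1)$. All four points involved satisfy $s\ge2$ and $|\ell|\le1$, hence they lie in $S_0$.

The point $z_2$ moves parallel to the $s$-axis. The point $z_1$ moves at an angle $\theta$ to it, where $\tan\theta=2/s_1\ge1/R$. The new lag $\tilde\tau$ therefore satisfies
\[
\tilde\tau-\tau=R(1-\cos\theta)\ge R\Bigl(1-\frac R{\sqrt{R^2+1}}\Bigr)\ge\frac R{2(R^2+1)}\ge\frac1{4R}=\varepsilon_\tau .
\]
By Lemma~\ref{lem:reset}, $(\tilde\tau,-1,1)\in B$. The claim follows because $B$ is convex.
\end{proof}

\begin{proposition}\label{prop:main}
Let $\lambda>0$, and let $C\subset X$ be a closed convex set with $\Lambda(H)\subset\bd C$. Then $C$ contains a flat half-plane of the form
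\[
\{z\in\E\colon \ell_1=-1,\ \ell_2=1,\ \tau(z)\ge\tau_0\},
\]
and $\bd C\ne\Lambda(H)$. In particular, $H$ is not convex in $X$.
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:start} and~\ref{lem:reset}, there is $\tau_0$ with $(\tau_0,-1,1)\in B$. Define inductively
\[
\tau_{k+1}=\tau_k+\varepsilon_{\tau_k}.
\]
By Lemma~\ref{lem:gain}, $(\tau_k,-1,1)\in B$ for all $k$. If the increasing sequence $(\tau_k)$ were bounded, its increments would be bounded away from zero, which is impossible. Hence $\tau_k\to\infty$, and $C$ contains the half-plane by convexity.

The half-plane contains a ray along which $\tau\to\infty$. By Lemma~\ref{lem:lag}, the distance to $Ho$ is unbounded on this ray. On the other hand, a ray from $o$ to a point of $\Lambda(H)$ is a limit of segments with endpoints in $Ho$. By Proposition~\ref{prop:qc}, this ray and all rays asymptotic to it stay within a bounded distance of $Ho$. So the endpoint of our ray lies in $\bd C\setminus\Lambda(H)$.
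\end{proof}

Theorem~\ref{thmA} is the case $\lambda=1$ of Propositions~\ref{prop:qc} and~\ref{prop:main}.

\subsection{Proof of Theorem~\ref{thmB}}
We use two results from the literature.

\begin{theorem}[{\cite[II.11.21]{BH}}]\label{thm:glue}
Let groups $G_0$ and $L$ act geometrically on $\CAT$ spaces $X_0$ and $Y$. For $i=1,2$, let $\alpha_i\colon L\to G_0$ be a monomorphism for which there is an $\alpha_i$-equivariant isometric embedding $Y\to X_0$. Then the HNN extension $\langle G_0,b\mid b\alpha_1(g)b^{-1}=\alpha_2(g),\ g\in L\rangle$ is a $\CAT$ group.
\end{theorem}

\begin{theorem}[{\cite[Corollary 10]{Mon}}]\label{thm:split}
Let $L_1\times\dots\times L_k$ act by isometries on a proper $\CAT$ space without fixing a point at infinity. Then there is a nonempty closed convex invariant subset that splits isometrically as $Y_1\times\dots\times Y_k$, where $L_i$ acts on $Y_i$ and acts trivially on the other factors.
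\end{theorem}

We also need three standard facts, whose proofs we recall. The first is the argument of Ruane \cite{Ru} and Swenson \cite{Sw}.

\begin{lemma}\label{lem:cent}
Let $\Gamma$ act properly by isometries on a $\CAT$ space $Z$, and let $L\le\Gamma$ act cocompactly on a closed convex $L$-invariant set $Y\subset Z$. For a finite set $S\subset\Gamma$ and $R\ge0$, the set
\[
Y(S,R)=\{z\in Y\colon d(z,gz)\le R\ \text{ for all }g\in S\}
\]
is closed and convex, and the centralizer $L_S$ of $S$ in $L$ acts cocompactly on it.
\end{lemma}

\begin{proof}
Displacement functions are convex and continuous, which gives the first claim. Write $Y=LK$ with $K$ compact. If $h\in L$ and $hK$ meets $Y(S,R)$, then each $h^{-1}gh$, $g\in S$, moves some point of $K$ by at most $R$. By properness there are finitely many possibilities for the tuple $(h^{-1}gh)_{g\in S}$. Each of them determines the coset $L_Sh$.
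\end{proof}

If a group $L$ acts by isometries on a $\CAT$ space, an \emph{$L$-set} is a nonempty closed convex $L$-invariant subset. It is \emph{minimal} if it contains no other $L$-set. By Zorn's lemma, an $L$-set on which $L$ acts cocompactly contains a minimal one.

\begin{lemma}\label{lem:par}
Let $Y$ be a minimal $L$-set and $Y'$ any $L$-set. Then the nearest point projection $\pr\colon Y\to Y'$ is an equivariant isometric embedding. If $Y'$ is also minimal, then $\pr$ is onto, and the convex hull of $Y\cup Y'$ is a product $Y\times[0,\delta]$ in which the segments $[p,\pr(p)]$ are the fibers $\{p\}\times[0,\delta]$.
\end{lemma}

\begin{proof}
The nonempty sublevel sets of $d(\cdot,Y')$ in $Y$ are $L$-sets. So this function is a constant $\delta$ on $Y$, and we may assume $\delta>0$. For distinct $p,q\in Y$, all four angles of the quadrilateral $p,q,\pr(q),\pr(p)$ are at least $\pi/2$. At $\pr(p)$ and $\pr(q)$ this holds because they are nearest points. At $p$ and $q$ it holds because $d(\cdot,Y')$ does not decrease along $[p,q]$. By \cite[II.2.11]{BH} the quadrilateral is a flat rectangle. Thus $\pr$ is isometric and its image is an $L$-set. The last claim is the sandwich lemma \cite[II.2.12(2)]{BH}.
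\end{proof}

\begin{lemma}\label{lem:neck}
Let a finitely generated free product $L_1*L_2$ act geometrically on a $\CAT$ space $Y$, and let $p\in Y$. Then there is a constant $\kappa$ such that
\[
d(g_1p,g_2p)\ge d(p,g_1p)+d(p,g_2p)-\kappa\qquad\text{for all }g_1\in L_1,\ g_2\in L_2 .
\]
\end{lemma}

\begin{proof}
Take the Cayley graph defined by finite generating sets of $L_1$ and $L_2$. By the \v Svarc-Milnor lemma, there is an edge path from $g_1$ to $g_2$ whose image under the orbit map stays within a uniform distance of $[g_1p,g_2p]$. Every such path passes through the identity. So $[g_1p,g_2p]$ passes within a uniform distance of $p$.
\end{proof}

We now define the group $G$. Let $\Theta$ be the finite group of automorphisms of $V$ generated by the inversions of the five generators, the swap $x\leftrightarrow u$, and the simultaneous swap $x\leftrightarrow y$, $u\leftrightarrow v$. The group
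\[
W=V\rtimes\Theta
\]
acts geometrically on $\Sigma_1$. Every direction at $e$ is moved by some inversion, so $e$ is the only fixed point of $\Theta$. The centralizer of $\Theta$ in $W$ therefore fixes $e$ and is finite. In particular, the center of $W$ is finite.

Let $\varphi\colon W\to W$ be the homomorphism that squares each of $x,u,y,v,t$ and is the identity on $\Theta$. Replacing every edge by a path of two edges with the same label gives maps of $T$, of $T'$, and of the axis of $t$ that double distances. By \eqref{nf}, they combine to a $\varphi$-equivariant map $\psi_0\colon\Sigma_1\to\Sigma_1$ that doubles all distances. In particular, $\varphi$ is injective.

The group $G_0=W^4\rtimes\Z/4$, where $\Z/4$ permutes the factors cyclically, acts geometrically on $(\Sigma_1)^4$. Let $j_i\colon W\to G_0$ be the inclusion of the $i$th factor, and let $\Delta(g)=(g,g,g,g)$. The maps
\[
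p\mapsto(p,p,p,p)\qquad\text{and}\qquad p\mapsto(\psi_0(p),e,e,e)
\]
both double distances. They are equivariant with respect to $\Delta$ and $j_1\circ\varphi$, respectively. By Theorem~\ref{thm:glue},
\begin{equation}\label{defG}
G=\bigl\langle G_0,b\mid b\,\Delta(g)\,b^{-1}=j_1(\varphi(g))\ \text{ for all }g\in W\bigr\rangle
\end{equation}
is a $\CAT$ group. We identify $V\times V$ with $j_1(V)\times j_2(V)$, so that $H\le V\times V\le G$.

\begin{lemma}\label{lem:BS}
Each element $j_i(x)$ fixes exactly one vertex of the Bass-Serre tree of \eqref{defG}, and its centralizer in $G$ is contained in $W^4$.
\end{lemma}

\begin{proof}
The element $j_i(x)$ fixes the vertex whose stabilizer is $G_0$. The stabilizers of the edges at this vertex are the $G_0$-conjugates of $\Delta(W)$ and of $j_1(\varphi(W))$. In a conjugate of $\Delta(W)$, every nontrivial element has four nontrivial coordinates. Next, the homomorphism $W\to\Z/2$ that sends $x,u,y,v,t$ to $1$ and $\Theta$ to $0$ vanishes on $\varphi(W)$. So $x$ is not conjugate in $W$ to an element of $\varphi(W)$. Thus $j_i(x)$ fixes no edge at this vertex, and its centralizer lies in $G_0$. Finally, an element of $G_0\setminus W^4$ conjugates $j_i(x)$ into a different factor.
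\end{proof}

The following rigidity statement is the main step. We formulate it so that it applies in Section~\ref{sec:ext} as well.

\begin{proposition}\label{prop:rigid}
Let $\Gamma$ be a group containing $G$ in which the centralizer of each $j_i(x)$ is contained in $W^4$. Suppose that $\Gamma$ acts geometrically on a $\CAT$ space $Z$. Then, after rescaling the metric of $Z$, there exist $\lambda>0$ and a $(V\times V)$-equivariant isometric embedding $\Sigma_\lambda\times\Sigma_\lambda\to Z$.
\end{proposition}

\begin{proof}
\emph{Step 1: splitting.} The centralizer of $W^4$ in $\Gamma$ is the center of $W^4$, which is finite. If $W^4$ fixed a point at infinity, a finite generating set $S$ of $W^4$ would have bounded displacement along a ray. This is impossible, because $Z(S,R)$ is compact by Lemma~\ref{lem:cent}. Theorem~\ref{thm:split} therefore gives a $W^4$-set $Y_1\times\dots\times Y_4\subset Z$.

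The centralizer of $\prod_{k\ne i}j_k(W)$ contains $j_i(W)$ with finite index. By Lemma~\ref{lem:cent}, $j_i(W)$ acts cocompactly on a closed convex set that meets a given slice parallel to $Y_i$. After shrinking the factors, we may thus assume that $W$ acts geometrically and minimally on each $Y_i$. The generator of $\Z/4$ conjugates $j_i$ to $j_{i+1}$. By Lemma~\ref{lem:par}, all the $Y_i$ are then $W$-equivariantly isometric to a single space $Y$. So $Z$ contains a convex copy of $Y^4$, and it suffices to embed some $\Sigma_\lambda$ in $Y$ isometrically and $V$-equivariantly.

\emph{Step 2: self-similarity.} The diagonal of $Y^4$ is a minimal $\Delta(W)$-set, isometric to $Y$ with all distances doubled. The element $b$ maps it onto a minimal $j_1(\varphi(W))$-set. We project this set to a slice parallel to $Y_1$ and apply Lemma~\ref{lem:par}. This yields a map $\psi\colon Y\to Y$ such that
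\[
\psi(gp)=\varphi(g)\psi(p),\qquad d(\psi(p),\psi(q))=2\,d(p,q).
\]
The fixed point set of the finite group $\Theta$ in $Y$ is nonempty. It is bounded by Lemma~\ref{lem:cent}, since $\Theta$ has finite centralizer in $W$. The map $\psi$ sends this set into itself and doubles distances. So it consists of a single point $o_*$, and $\psi(o_*)=o_*$. Writing $\|g\|=d(o_*,go_*)$, we obtain
\begin{equation}\label{self}
\|\varphi(g)\|=2\|g\|\qquad\text{for all }g\in W.
\end{equation}
For each generator $\sigma\in\{x,u,y,v,t\}$ we have $\|\sigma\|>0$ by properness, and $\|\sigma^2\|=2\|\sigma\|$ by \eqref{self}. Hence $o_*$ lies on an axis of $\sigma$. Since $\Theta$ fixes $o_*$, the numbers $\|x\|,\|u\|,\|y\|,\|v\|$ are equal. We rescale so that they equal $1$, and we put $\lambda=\|t\|$.

\emph{Step 3: the trees.} In $\Sigma_1$, the sets of minimal displacement of $y$ and $v$ intersect in $T\times\{e\}$. The centralizer of $\{y,v\}$ in $W$ preserves this tree, so it contains $F$ with finite index. By Lemma~\ref{lem:cent}, $F=\langle x\rangle*\langle u\rangle$ acts geometrically on a closed convex subset of $Y$ containing $o_*$. For $N=2^k$ and any choice of the two signs, \eqref{self} and Lemma~\ref{lem:neck} give
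\[
N\,d(x^{\pm1}o_*,u^{\pm1}o_*)=d(x^{\pm N}o_*,u^{\pm N}o_*)\ge2N-\kappa .
\]
Letting $k\to\infty$, we get $d(x^{\pm1}o_*,u^{\pm1}o_*)=2$. Consider the $F$-equivariant map $T\to Y$ that sends $e$ to $o_*$ and edges to geodesic segments. It maps geodesics to local geodesics, so it is an isometric embedding. By symmetry, the same holds for $T'$. We regard $T$ and $T'$ as subsets of $Y$.

\emph{Step 4: the block.} For $g,g'\in F'$, the sets $gT$ and $g'T$ are minimal $F$-sets. The projection $gT\to g'T$ and the map $g'g^{-1}$ are both $F$-equivariant isometries. They coincide, because an isometry of $T$ that commutes with $F$ has bounded displacement and is therefore the identity. By Lemma~\ref{lem:par}, the convex hull of $gT\cup g'T$ is a product
\begin{equation}\label{prod}
T\times[0,d(go_*,g'o_*)]
\end{equation}
with fibers $[gp,g'p]$, $p\in T$.

In particular, for fixed $p\in T$ the map $go_*\mapsto gp$ is isometric on the vertices of $T'$. It extends along the edges to an isometric embedding $\Phi(p,\cdot)\colon T'\to Y$. Any two points $p',q'\in T'$ lie on a segment $[go_*,g'o_*]$. Then $\Phi(p,p')$ and $\Phi(q,q')$ lie in the product \eqref{prod} for all $p,q\in T$, and
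\[
d(\Phi(p,p'),\Phi(q,q'))^2=d(p,q)^2+d(p',q')^2 .
\]
Thus $\Phi\colon P\to Y$ is an $(F\times F')$-equivariant isometric embedding with $\Phi(e)=o_*$.

\emph{Step 5: the axis of $t$.} Extend $\Phi$ to a $V$-equivariant map $\Sigma_\lambda\to Y$ by sending the edge $[e,t]$ to $[o_*,to_*]$. It is isometric on every block and on every translate of the axis of $t$. Let $g=\sigma^i\sigma'^{\,j}\ne e$, where $\sigma\in\{x^{\pm1},u^{\pm1}\}$, $\sigma'\in\{y^{\pm1},v^{\pm1}\}$, and $i,j\ge0$. For $N=2^k$ we have $\varphi^k(g)=g^N$. We apply \eqref{self} and Lemma~\ref{lem:neck} to the action of $V=(F\times F')*\langle t\rangle$ on $Y$, and obtain
\[
N\,d(go_*,t^{\pm1}o_*)=d(g^No_*,t^{\pm N}o_*)\ge N(\|g\|+\lambda)-\kappa .
\]
Hence $[o_*,go_*]$ makes the angle $\pi$ with $[o_*,t^{\pm1}o_*]$. The directions of the segments $[e,g]$ are dense among the directions of $P$ at $e$. So every segment in $\Phi(P)$ issuing from $o_*$ makes the angle $\pi$ with $[o_*,t^{\pm1}o_*]$. By equivariance, $\Phi$ maps the geodesics of $\Sigma_\lambda$ to local geodesics. It is therefore an isometric embedding.
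\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Let $G$ be the group \eqref{defG}, acting geometrically on a $\CAT$ space $Z$. By Lemma~\ref{lem:BS} and Proposition~\ref{prop:rigid}, we may assume that $Z$ contains $X=\Sigma_\lambda\times\Sigma_\lambda$ as a closed convex $(V\times V)$-invariant subset. Claim (1) now follows from Proposition~\ref{prop:qc}.

To prove (2), let $C\subset Z$ be a closed convex set with $\Lambda(H)\subset\bd C$. Let $C_R$ be a closed metric neighborhood of $C$ that meets $X$. It is convex, and $\bd C_R=\bd C$. A ray from a point of $C_R\cap X$ to a point of $\Lambda(H)$ lies in both $C_R$ and $X$. Hence $\Lambda(H)\subset\bd(C_R\cap X)$. By Proposition~\ref{prop:main}, $\bd(C_R\cap X)$ contains a point outside $\Lambda(H)$, and so does $\bd C$.
\end{proof}

\section{Extensions along quasiconvex subgroups}\label{sec:ext}
In this section we prove Theorem~\ref{thmC}. The group $\widehat G$ is an HNN extension of $G$ with stable letter $f$ and associated subgroup $H$. We first check the hypothesis of Proposition~\ref{prop:rigid}.

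\begin{lemma}\label{lem:BS2}
The centralizer of each $j_i(x)$ in $\widehat G$ is contained in $W^4$.
\end{lemma}

\begin{proof}
Suppose that $h=g\,j_i(x)\,g^{-1}\in H$ for some $g\in G$. By Lemma~\ref{lem:BS}, $h$ fixes exactly one vertex of the Bass-Serre tree of \eqref{defG}. Since $h\in G_0$, this forces $g\in G_0$. Hence $h$ has exactly one nontrivial coordinate in $W^4$. But by \eqref{equal}, applied to $w_0$ and $hw_0$, both coordinates of a nontrivial element of $H\le V\times V$ are nontrivial.

So $j_i(x)$ is not conjugate in $G$ to an element of $H$. It therefore fixes exactly one vertex of the Bass-Serre tree of $\widehat G$, and its centralizer lies in $G$. The claim follows from Lemma~\ref{lem:BS}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Suppose that $\widehat G$ acts geometrically on a $\CAT$ space $Z$. By Lemma~\ref{lem:BS2} and Proposition~\ref{prop:rigid}, we may assume that $Z$ contains $X=\Sigma_\lambda\times\Sigma_\lambda$ as a closed convex $(V\times V)$-invariant subset. By Britton's lemma, the elements of $V\times V$ that commute with $f$ are exactly those of $H$. We apply Lemma~\ref{lem:cent} with $L=V\times V$, $Y=X$, and $S=\{f\}$. For large $R$, the set
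\[
\{z\in X\colon d(z,fz)\le R\}
\]
is then a nonempty closed convex subset of $X$ on which $H$ acts cocompactly. This contradicts Proposition~\ref{prop:main}.
\end{proof}

\end{document}
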